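\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Optimal crossing bounds for the FK-Ising model]{Optimal crossing bounds in topological rectangles for the critical FK-Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical FK-Ising model on an arbitrary isoradial graph. Whatever the boundary conditions, a topological rectangle of discrete extremal length $\ell$ is crossed with probability between $\eta_0e^{-\pi\ell/2}$ and $1-\eta_0e^{-\pi/(2\ell)}$, where $\eta_0>0$ is an absolute constant. Both bounds are optimal up to the value of $\eta_0$. This determines the dependence on the extremal length in the theorem of Chelkak, Duminil-Copin and Hongler, and it requires no assumption on the angles of the graph. The main tool is an exact quadratic inequality for boundary spin correlations.
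\end{abstract}

\maketitle

\section{Introduction}

The Fortuin--Kasteleyn representation turns the Ising model into a dependent percolation, the \emph{FK-Ising model}, in which spin correlations become connection probabilities. In two dimensions, much of our understanding of its critical geometry rests on Russo--Seymour--Welsh estimates, that is, on bounds for the probability that a cluster joins two opposite sides of a rectangle.

On $\mathbb Z^2$, such bounds were proved for straight rectangles and all boundary conditions in \cite{DHN}. Chelkak, Duminil-Copin and Hongler \cite{CDH} extended them to rectangles with arbitrarily rough sides. They showed that a rectangle of extremal length at most $L$ is crossed with probability at least some $\eta(L)>0$, and they proved the dual upper bound. Here we find the true order of $\eta(L)$.

\subsection{Main statement}

An \emph{isoradial graph} $\Gamma$ is a locally finite tiling of the plane by polygons, each inscribed in a unit circle whose center is interior to the polygon. Let $2\theta_e$ be the central angle subtended by the edge $e$. The critical FK-Ising model has cluster weight $2$ and edge parameters $p_e=1-\tan(\theta_e/2)$. We give $e$ the resistance $\tan\theta_e$. On the square lattice $\theta_e=\pi/4$, so that $p_e=\sqrt2/(1+\sqrt2)$ and all resistances equal $1$.

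Let $(\Omega,a,b,c,d)$ be a topological rectangle in $\Gamma$, and let $\phi^\xi_\Omega$ be the critical measure with boundary conditions $\xi$ (see Section~\ref{sec:FK}). The \emph{discrete extremal length} $\ell=\ell_\Omega[(ab),(cd)]$ is the effective resistance between the arcs $(ab)$ and $(cd)$. We write $(ab)\lr(cd)$ if a path of open edges of $\Omega$ joins them.

\begin{theorem}\label{main}
There is an absolute constant $\eta_0>0$ such that, for every isoradial graph, every topological rectangle in it, all boundary conditions $\xi$ and all $L>0$:
\begin{enumerate}
\item[(i)] if $\ell\le L$, then $\phi^\xi_\Omega[(ab)\lr(cd)]\ge\eta_0e^{-\pi L/2}$;
\item[(ii)] if $\ell\ge L^{-1}$, then $\phi^\xi_\Omega[(ab)\lr(cd)]\le1-\eta_0e^{-\pi L/2}$.
\end{enumerate}
For each $L>0$, both statements fail on $\mathbb Z^2$ if $\eta_0$ is replaced by $9$.
\end{theorem}

The theorem of \cite{CDH} has since been extended to cluster weights $1\le q<4$ on $\mathbb Z^2$ by Duminil-Copin, Manolescu and Tassion \cite{DMT}. Chelkak and Wei \cite{CW}, building on \cite{Mah}, extended it to the FK-Ising model on s-embeddings of uniformly bounded geometry, which include isoradial graphs with bounded angles. These results leave $\eta(L)$ unspecified. Theorem~\ref{main} concerns $q=2$ only, but it identifies $\eta(L)$ up to a constant factor, which to our knowledge is new even on $\mathbb Z^2$. It also allows arbitrarily degenerate angles.

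The exponent $\pi/2$ is the one seen in the scaling limit \cite{CS}. However, a limit theorem says nothing about long rectangles that are rough, or only a few steps wide, and any fixed loss per unit of extremal length would change the exponent. We therefore need exact inequalities on the lattice. The simplest one concerns the measure in which $(ab)$ and $(cd)$ are wired separately and the rest of the boundary is free.

\begin{theorem}\label{alt}
For every topological rectangle in an isoradial graph with $\ell>0$,
\[
e^{-\pi\ell/2}\ \le\ \phi_\Omega^{(ab),(cd)}[(ab)\lr(cd)]\ \le\ \tanh\frac{\pi}{4\ell}.
\]
\end{theorem}

Both theorems come from Proposition~\ref{master}. It is a discrete substitute for the identity $\operatorname{Re}\oint e^{\Psi}F^2dz=0$, where $F$ is the fermionic observable and $\Psi$ is a conformal map onto a strip of width $\pi$. We discretize $\Psi$ with a nonlinear electrical network, chosen so that every error term has the same sign. The use of $F^2$ goes back to Smirnov \cite{Smi} and to \cite{CS}. To reach free boundary conditions we use a second moment, as in \cite{DHN,CDH}. We control it by a four-point inequality modeled on Gladkov's inequality for Bernoulli percolation \cite{Gla}. No earlier crossing estimate is used, except to show optimality.

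\subsection{Applications}

The Edwards--Sokal coupling transfers these bounds to the critical spin-Ising model.

\begin{corollary}\label{spin}
Let $(\Omega,a,b,c,d)$ be a topological rectangle in an isoradial graph with $\ell>0$.
\begin{enumerate}
\item[(i)] With free boundary conditions, a path of $+1$ spins joins $(ab)$ to $(cd)$ with probability at least $\frac12\eta_0e^{-\pi\ell/2}$.
\item[(ii)] Let $Z^{+\pm}$ be the partition function with spins $+1$ on $(ab)$, $\pm1$ on $(cd)$, and free elsewhere. Then $e^{-\pi/(2\ell)}\le Z^{+-}/Z^{++}\le\tanh(\pi\ell/4)$.
\end{enumerate}
\end{corollary}

Below, $\lesssim$ and $\gtrsim$ denote inequalities up to positive absolute constants.

\section{FK-Ising model on discrete domains}\label{sec:FK}

\subsection{Plane graphs and discrete domains}

Throughout, $G$ is a finite connected plane graph, possibly with loops and multiple edges, whose edges carry angles $\theta_e\in(0,\pi/2)$. Put $\theta_e^*=\pi/2-\theta_e$. Let $R(\cdot,\cdot)$ be the effective resistance between sets of vertices when $e$ has resistance $\tan\theta_e$. The \emph{angle} of a walk is the sum of $\theta_e$ over its steps. The only geometric input of Sections~\ref{sec:dca} and~\ref{sec:proof} is the condition
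\begin{equation}\label{F}
\text{the boundary walk of every bounded face has angle at most $\pi$.}\tag{F}
\end{equation}
Conditions of this kind appear in \cite{Lis}. The \emph{outer walk} is the boundary walk of the outer face, run counterclockwise, so that this face is on its right. A \emph{boundary point} is a visit of the outer walk to a vertex, and we often identify it with that vertex.

A \emph{discrete domain} is a finite connected subgraph $\Omega\subset\Gamma$ whose bounded faces are faces of $\Gamma$. It satisfies \eqref{F}. A boundary point is \emph{exposed} if an edge of $\Gamma$ leaves it into the corresponding corner of the outer face. As in \cite{CDH}, $\partial\Omega$ is the cyclically ordered set of exposed points. (The proofs are unchanged if $\partial\Omega$ consists of all boundary points.) A \emph{topological rectangle} is a discrete domain with points $a,b,c,d\in\partial\Omega$ in counterclockwise order, and $(ab),(cd)\subset\partial\Omega$ are the closed counterclockwise arcs.

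\subsection{The model and its standard properties}

Boundary conditions are a partition $\xi$ of the boundary vertices. The measure $\phi_G^\xi$ gives a set $\omega$ of open edges the weight $2^{k(\omega,\xi)}\prod_{e\in\omega}p_e/(1-p_e)$, where $k(\omega,\xi)$ counts clusters after each class of $\xi$ has been merged. We write $\phi=\phi_G$ for the free measure.

We use the FKG inequality, the domain Markov property, monotonicity in boundary conditions, planar duality and the Edwards--Sokal coupling; see \cite{Gri}. The associated spin model $\langle\cdot\rangle$ has couplings $J_e$ given by
\begin{equation}\label{J}
\sinh2J_e=\cot\theta_e,\qquad\cosh2J_e=1/\sin\theta_e .
\end{equation}
The dual model has angles $\theta_e^*$. The measure $\phi$ dominates the Bernoulli percolation $\mathbb P$ with
\begin{equation}\label{bern}
\mathbb P[e\text{ is open}]=\frac{p_e}{2-p_e}=\tan\frac{\theta_e^*}2\ \ge\ \max\Big\{\frac{\theta_e^*}2,\ e^{-\tan\theta_e}\Big\}.
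\end{equation}

Let $\tau(x,y)=\phi[x\lr y]=\langle\sigma_x\sigma_y\rangle$. By FKG, $\tau(x,z)\ge\tau(x,y)\tau(y,z)$. Conditioning on the cluster of $x$ gives
\begin{equation}\label{disj}
\phi[x\lr y,\ x'\lr y',\ x\not\lr x']\le\tau(x,y)\tau(x',y').
\end{equation}
Finally, let $u_1,\dots,u_4$ be boundary points in cyclic order, possibly with repetitions. The Pfaffian formula of \cite{GBK}, valid on every plane graph, states that
\begin{equation}\label{pf}
\langle\sigma_{u_1}\sigma_{u_2}\sigma_{u_3}\sigma_{u_4}\rangle=\tau_{12}\tau_{34}-\tau_{13}\tau_{24}+\tau_{14}\tau_{23},\qquad\tau_{ij}=\tau(u_i,u_j).
\end{equation}

\subsection{Admissible triples and planar duality}\label{sub:adm}

Let $a,b,c,d$ be boundary points of $G$ in counterclockwise order. Let $\bar A$ and $\bar B$ be the parts of the outer walk from $a$ to $b$ and from $c$ to $d$. Sets $\{a,b\}\subset A\subset\bar A$ and $\{c,d\}\subset B\subset\bar B$ cut these two walks into pieces, called \emph{gaps}. The triple $(G,A,B)$ is \emph{admissible} if $G$ satisfies \eqref{F}, $A$ and $B$ share no vertex, and every gap has angle at most $\pi$.

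Suppose that a vertex $v$ occurs twice in $A$, or twice in $B$. Between the two visits the walk surrounds a subgraph attached to the rest only at $v$. Deleting it changes neither $R(A,B)$ nor the probability of $A\lr B$ under $\phi$ or $\phi^{A,B}$. So we may assume that there are no such repetitions. We can then glue $A$ into one vertex and $B$ into another through the outer face. The resulting plane graph $\widehat G$ satisfies \eqref{F}, since its new bounded faces are bounded by the gaps.

\begin{lemma}\label{dual}
Let $(\Omega,a,b,c,d)$ be a topological rectangle with $\ell>0$, and put $\Phi=\phi_\Omega^{(ab),(cd)}[(ab)\lr(cd)]$. Then $(\Omega,(ab),(cd))$ is admissible. Moreover, there is an admissible triple $(G,A,B)$ with $R(A,B)=1/\ell$ and
\[
\phi_G[A\lr B]=1-\phi_\Omega^{\mathrm{wired}}[(ab)\lr(cd)],\qquad\phi_G^{A,B}[A\lr B]=\frac{1-\Phi}{1+\Phi}.
\]
\end{lemma}

\begin{proof}
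Between consecutive exposed points the outer walk follows part of the boundary of a single face of $\Gamma$. This proves the first claim.

Draw disjoint rays to infinity, exactly one from each vertex of $\partial\Omega$. For a vertex of $(ab)$ or $(cd)$, start the ray at a visit belonging to that arc. The rays cut the outer face into sectors. Contract the rays to the point $\infty$, and let $G$ be the dual of the resulting graph, with angles $\theta^*_e$. Its bounded faces surround the vertices of $\Omega\setminus\partial\Omega$. Its outer walk passes from each sector to the next by going around one vertex of $\partial\Omega$.

Let $A$ consist of the sectors between the last ray of $(ab)$ and the first ray of $(cd)$. Define $B$ likewise on the opposite side. The angles $\theta_e^*$ around a vertex of $\Gamma$ sum to $\pi$, so $(G,A,B)$ is admissible.

The two-terminal network $\widehat G$ is the planar dual of $\Omega$ with terminals $(ab)$ and $(cd)$. Hence $R(A,B)=1/\ell$, and $A\lr B$ in the dual configuration exactly when $\Omega$ is not crossed. The measure dual to $\phi_G$ is the wired one. The measure dual to $\phi_G^{A,B}$ has $(ab)\cup(cd)$ wired into one class, which doubles the relative weight of crossing configurations compared with $\phi_\Omega^{(ab),(cd)}$.
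\end{proof}

\section{Discrete complex analysis}\label{sec:dca}

In this section $G$ satisfies \eqref{F}, and $a,c$ are boundary points at distinct vertices. List the outer walk as
\[
v_0=c,\ v_1,\ \dots,\ v_m=a,\quad v_{m+1}=a,\ \dots,\ v_n=c,
\]
with $a$ and $c$ each written twice, and put $\tau_{ij}=\tau(v_i,v_j)$. Draw disjoint rays from $v_0,\dots,v_n$ to infinity, in this order. A \emph{region} is a bounded face, or a sector between consecutive rays that is adjacent to an edge.

\subsection{A nonlinear electrical network}

Fix $\theta\in(0,\pi/2)$. For real $\delta$ write $C=\cosh\delta$ and $S=\sinh\delta$. When $C\cos^2\theta\le1$, define $r>0$ and $\ep=\ep_\theta(\delta)\in[-\frac\pi2,\frac\pi2]$ by
\begin{equation}\label{eps}
r\cos\ep=\frac{1-C\cos^2\theta}{\sin\theta},\qquad r\sin\ep=S\cos\theta .
\end{equation}
Then $r^2=\sin^2\theta+(C-1)^2\cot^2\theta$. Since $C-1\le\tan^2\theta$,
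\[
\ep_\theta'(\delta)=\cot\theta\cdot\frac{\sin^2\theta+C-1}{r^2}\ \ge\ \cot\theta .
\]
At the two ends of this range of $\delta$ we have $\ep_\theta=\pm\pi/2$. Extend $\ep_\theta$ beyond them with slope $\cot\theta$. Given a function $\psi$ on the vertices, the \emph{current} along an oriented edge $e=vv'$ is
\[
j(e)=2\ep_{\theta_e}\big(\tfrac12\nabla_e\psi\big),\qquad\nabla_e\psi=\psi(v')-\psi(v).
\]
It has the sign of $\nabla_e\psi$, and $|j(e)|\ge\cot\theta_e\,|\nabla_e\psi|$.

\begin{lemma}\label{pot}
There are functions $\psi$ on the vertices and $\alpha$ on the regions with the following properties.
\begin{enumerate}
\item[(i)] We have $0\le\alpha\le\pi$, with $\alpha=\pi$ on the sectors along $v_0,\dots,v_m$ and $\alpha=0$ on those along $v_{m+1},\dots,v_n$.
\item[(ii)] If $f$ and $f'$ lie to the right and to the left of $e$, then $\alpha(f')-\alpha(f)=j(e)$.
\item[(iii)] If $a\in U$, $c\in U'$, $\psi\le s$ on $U$ and $\psi\ge s'$ on $U'$, then $s'-s\le\pi R(U,U')$.
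\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ minimize
\[
\sum_e\int_0^{\nabla_e\psi}2\ep_{\theta_e}(u/2)\,du-\pi\big(\psi(c)-\psi(a)\big),
\]
which is coercive modulo constants. Then $j$ is a flow of strength $\pi$ from $a$ to $c$. It has no directed cycle, because $\psi$ increases along it. So $j/\pi$ is an average of unit flows along simple paths from $a$ to $c$. Each path, prolonged by rays at $a$ and $c$, splits the plane in two. Let $\alpha(f)$ be $\pi$ times the total weight of the paths that have $f$ on their left. This gives (i) and (ii).

For (iii), assume $s<s'$ and let $u$ be $\psi$ truncated to $[s,s']$. By Dirichlet's principle,
\[
\pi(s'-s)=\sum_ej(e)\nabla_eu\ \ge\ \sum_e\cot\theta_e\,(\nabla_eu)^2\ \ge\ \frac{(s'-s)^2}{R(U,U')}.\qedhere
\]
\end{proof}

By (i) and (ii), $|j|\le\pi$, so \eqref{eps} applies on every edge. They also show that $\psi$ is nonincreasing along $v_0,\dots,v_m$ and nondecreasing along $v_{m+1},\dots,v_n$. Hence the sequence
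\[
z_i=-e^{\psi(v_i)}\quad(i\le m),\qquad z_i=e^{\psi(v_i)}\quad(i>m)
\]
is nondecreasing.

\subsection{The fermionic observable}

We use the order-disorder correlators of Kadanoff and Ceva \cite{KC}. Fix real numbers $t_0,\dots,t_n$, and a base point between ray $n$ and ray $0$. Let $\gamma$ be a generic path in the plane starting at the base point. Set $s_e=-1$ if $\gamma$ crosses the edge $e$ an odd number of times, and $s_e=1$ otherwise. Define $s_i$ in the same way for ray $i$. With $Z$ the partition function of the spin model, put
\[
X_\gamma(v)=\frac1Z\sum_\sigma\sigma_v\Big(\sum_is_it_i\sigma_{v_i}\Big)\exp\Big(\sum_{e=uu'}s_eJ_e\sigma_u\sigma_{u'}\Big).
\]

Two paths ending in the same region differ by a closed curve. Let $w_v=\pm1$ according to the parity of its winding around $v$. Passing from one path to the other multiplies $s_{uu'}$ by $w_uw_{u'}$ and $s_i$ by $w_{v_i}$. The substitution $\sigma\mapsto w\sigma$ shows that it multiplies $X_\gamma(v)$ by $w_v$.

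For an oriented edge $e=vv'$, take $\gamma$ ending in the region $f$ on its right. By the above, the pair
\[
(x,x')=\big(X_\gamma(v),\,s_eX_\gamma(v')\big)
\]
is well defined up to a common sign. Define
\begin{align*}
W(e)&=\frac{\big(e^{\psi(v)}x^2+e^{\psi(v')}x'^2\big)\cos\theta_e-2e^{(\psi(v)+\psi(v'))/2}xx'}{\sin\theta_e},\\
D(e)&=e^{\psi(v')}x'^2-e^{\psi(v)}x^2,\\
T(e)&=W(e)\sin\alpha(f)-D(e)\cos\alpha(f).
\end{align*}
The next lemma is a weighted form of the superharmonicity of $\operatorname{Im}\int F^2dz$ proved in \cite{Smi,CS}.

\begin{lemma}\label{face}
The sum of $T(e)$ over the oriented edges having a given bounded face on their right is nonnegative.
\end{lemma}

\begin{proof}
These edges $e_1,\dots,e_k$ form a closed walk $u_0,\dots,u_k=u_0$. Use one path $\gamma$ for all of them, and put $x_i=s_{e_1}\cdots s_{e_i}X_\gamma(u_i)$. The pair of $e_i$ is $\pm(x_{i-1},x_i)$. The walk winds once around the end of $\gamma$ and not around its start, so $x_k=-x_0$. In particular $\sum_iD(e_i)=0$.

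Divide an interval $[0,\Theta]$ into consecutive pieces of lengths $\theta_{e_i}$. Let $Y$ take the values $e^{\psi(u_i)/2}x_i$ at the division points and solve $Y''=-Y$ between them. Integrating by parts on each piece gives
\[
\sum_iW(e_i)=\int_0^\Theta(Y'^2-Y^2).
\]
Since $Y(\Theta)=-Y(0)$, the Fourier frequencies of $Y$ are odd multiples of $\pi/\Theta$. By \eqref{F} we have $\pi/\Theta\ge1$, so the integral is nonnegative. Finally, $\sin\alpha\ge0$.
\end{proof}

\begin{lemma}\label{edge}
If $\bar e$ is the reversal of $e$, then $T(e)+T(\bar e)\le0$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_e$. Extending $\gamma$ across $e$ flips $s_e$ and inserts the factor $\cosh2J_e-s_e\sigma_v\sigma_{v'}\sinh2J_e$. By \eqref{J}, the pair of $\bar e$ is $\pm(y',y)$, where
\[
y=\frac{x'\cos\theta-x}{\sin\theta},\qquad y'=\frac{x'-x\cos\theta}{\sin\theta}.
\]
This is the usual propagation equation. By homogeneity we may assume that $\psi(v)=-\delta$, $\psi(v')=\delta$ and $(x,x')=(\cos\frac{\chi+\theta}2,\cos\frac{\chi-\theta}2)$ for some $\chi$. Then $(y,y')$ has the same form with $\chi$ replaced by $\pi-\chi$. In the notation of \eqref{eps},
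\begin{align*}
W(e)&=(C-1)\cot\theta+r\sin\ep\sin\chi-r\cos\ep\cos\chi,\\
D(e)&=S+C\sin\theta\sin\chi+r\sin\ep\cos\chi .
\end{align*}
The same formulas, with the sign of $\cos\chi$ reversed, give $W(\bar e)$ and $-D(\bar e)$.

By Lemma~\ref{pot}, the values of $\alpha$ to the right and to the left of $e$ are $\alpha_0-\ep$ and $\alpha_0+\ep$ for some $\alpha_0\in[0,\pi]$. In $T(e)+T(\bar e)$ the terms containing $\cos\chi$ therefore cancel, and what remains is
\[
2\sin\alpha_0\Big[\cos\ep\,\big((C-1)\cot\theta+r\sin\ep\sin\chi\big)-\sin\ep\,\big(S+C\sin\theta\sin\chi\big)\Big].
\]
By \eqref{eps} and $S^2=(C-1)(C+1)$, this equals
\[
-\frac{2(C-1)\sin\alpha_0\cos\theta}{r\sin^2\theta}\,\big[C-\cos^2\theta+S\sin\theta\sin\chi\big].
\]
The last bracket is nonnegative, because $\cos\theta+|S|\sin\theta\le\sqrt{1+S^2}=C$.
\end{proof}

\subsection{An inequality for boundary correlations}

\begin{proposition}\label{master}
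For all real $t_0,\dots,t_n$,
\[
\sum_{i,j}t_it_j|z_i-z_j|\tau_{ij}\ \le\ e^{\psi(c)}\Big(\sum_jt_j\tau_{0j}\Big)^2-e^{\psi(a)}\Big(\sum_j\sgn(z_j)\,t_j\tau_{mj}\Big)^2 .
\]
\end{proposition}

\begin{proof}
Denote the two sums on the right by $Y_c$ and $Y_a$. Put $\kappa_i=\sum_j\sgn(j-i)t_j\tau_{ij}$ and
\[
\Delta_i=z_i(\kappa_i+t_i)^2-z_{i-1}(\kappa_{i-1}-t_{i-1})^2 .
\]
For $i\ne m+1$, the sector to the right of the step $v_{i-1}v_i$ is reached by a path that crosses rays $0,\dots,i-1$ and no edge. The pair of this step is thus $(\kappa_{i-1}-t_{i-1},\kappa_i+t_i)$, and its value of $T$ is $-\Delta_i$.

By Lemma~\ref{edge}, the sum of $T$ over all oriented edges is at most $0$. By Lemma~\ref{face}, the bounded faces contribute at least $0$. Hence
\[
\sum_{i=1}^n\Delta_i\ \ge\ \Delta_{m+1}=2e^{\psi(a)}Y_a^2 .
\]
Since $\kappa_0+t_0=Y_c$ and $\kappa_n-t_n=-Y_c$, the left side equals $4\sum_iz_it_i\kappa_i+2e^{\psi(c)}Y_c^2$. As $(z_i)$ is nondecreasing, $4\sum_iz_it_i\kappa_i=-2\sum_{i,j}t_it_j|z_i-z_j|\tau_{ij}$.
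\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
Take $t_m=1$ and all other $t_j=0$. Together with Lemma~\ref{pot}(iii), this gives
\[
\tau(a,c)^2\ge e^{\psi(a)-\psi(c)}\ge e^{-\pi R(a,c)}.
\]
Applied to $\widehat G$, it shows that $\phi_G^{A,B}[A\lr B]\ge e^{-\pi R(A,B)/2}$ for every admissible triple. By Lemma~\ref{dual}, $\Phi\ge e^{-\pi\ell/2}$ and $(1-\Phi)/(1+\Phi)\ge e^{-\pi/(2\ell)}$. The latter is the upper bound.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

It remains to free the two wired arcs at a bounded cost. In Section~\ref{sub:four} we bound the probability that four boundary points are connected. Section~\ref{sub:lad} deals with degenerate angles. The second moment estimate is in Section~\ref{sub:sec}, and we conclude in Section~\ref{sub:end}.

\subsection{A four-point inequality}\label{sub:four}

The following lemma does not need \eqref{F}. The exploration and the use of Cauchy--Schwarz follow Gladkov \cite{Gla}, who proved \eqref{three} for Bernoulli percolation. A supermartingale replaces his use of the van den Berg--Kesten inequality. A three-point inequality of this type for the FK-Ising model on general graphs appears in \cite{SR}.

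\begin{lemma}\label{four}
For boundary points $u_1,\dots,u_4$ in counterclockwise order and $\tau_{ij}=\tau(u_i,u_j)$,
\[
\phi[u_1\lr u_2\lr u_3\lr u_4]^2\le8\,\tau_{12}\tau_{23}\tau_{34}\tau_{14}.
\]
\end{lemma}

\begin{proof}
We reveal edges one at a time, contracting open edges and deleting closed ones. A revealed loop is deleted, and components not containing $u_1$ are discarded. We stop with \emph{failure} if the four points no longer lie in one component of the remaining graph. Otherwise we stop with \emph{success} if $u_1$ and $u_2$ have become one vertex. Until then the four points are boundary points in the same cyclic order, and we reveal the first edge $e=u_1v$ of the outer walk after $u_1$. Note that $u_1,v,u_2,u_3,u_4$ are in cyclic order.

We claim that the quantity
\[
V=2\tau_{14}\tau_{23}-\tau_{12}\tau_{13}\tau_{14},
\]
computed in the remaining graph, is a supermartingale. Let $J_e$ vary from $0$ to $\infty$. Each $\tau_{ij}$ is a nondecreasing affine function of $s=\phi[e\text{ is open}]$, and its values at $s=0,1$ are those after deletion and after contraction. So it suffices to show that $V$ is concave in $s$.

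By \eqref{pf}, for $2\le i<j\le4$,
\begin{align*}
\partial\tau_{1i}/\partial J_e&=\tau(v,u_i)-\tau_{1i}\tau(u_1,v),\\
\partial\tau_{ij}/\partial J_e&=\tau_{1j}\tau(v,u_i)-\tau_{1i}\tau(v,u_j),
\end{align*}
and the first formula also holds for $i=4$. Let a dot denote $d/ds$, and put $h_i=\dot\tau_{1i}/\tau_{1i}$. Then $\dot\tau_{ij}=\tau_{1i}\tau_{1j}(h_i-h_j)$, so $h_2\ge h_3\ge h_4\ge0$. Therefore
\begin{align*}
\tfrac12\ddot V&=\tau_{12}\tau_{13}\tau_{14}\big[2h_4(h_2-h_3)-h_2h_3-h_2h_4-h_3h_4\big]\\
&=\tau_{12}\tau_{13}\tau_{14}\big[h_2(h_4-h_3)-3h_3h_4\big]\ \le\ 0,
\end{align*}
which proves the claim.

Let $\mathcal S$ be the event of success, and let $\tau'_{ij}$ be the values at the stopping time. We always have $V\ge0$, since $\tau_{23}\ge\tau_{12}\tau_{13}$. On $\mathcal S$ the final value of $V$ is $\tau'_{13}\tau'_{14}$. Thus
\begin{equation}\label{stop}
\phi[\mathbf 1_{\mathcal S}\,\tau'_{13}\tau'_{14}]\le2\tau_{14}\tau_{23}.
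\end{equation}
On $\mathcal S$ we have $u_1\lr u_2$, and outside $\mathcal S$ the four points are not all connected. Taking $u_4=u_3$ and using Cauchy--Schwarz, we get
\begin{equation}\label{three}
\phi[u_1\lr u_2\lr u_3]^2=\phi[\mathbf 1_{\mathcal S}\,\tau'_{13}]^2\le2\tau_{12}\tau_{13}\tau_{23}.
\end{equation}
In general, apply \eqref{three} to $u_1,u_3,u_4$ in the final graph. With \eqref{stop}, this yields
\begin{align*}
\phi[u_1\lr u_2\lr u_3\lr u_4]^2&\le\phi\big[\mathbf 1_{\mathcal S}(2\tau'_{34}\tau'_{13}\tau'_{14})^{1/2}\big]^2\\
&\le4\tau_{14}\tau_{23}\,\phi[u_1\lr u_2,\ u_3\lr u_4].
\end{align*}
The last probability is at most $\langle\sigma_{u_1}\sigma_{u_2}\sigma_{u_3}\sigma_{u_4}\rangle\le\tau_{12}\tau_{34}+\tau_{14}\tau_{23}$. After a cyclic relabeling we may assume that $\tau_{14}\tau_{23}\le\tau_{12}\tau_{34}$, and the lemma follows.
\end{proof}

\subsection{Ladders of weak edges}\label{sub:lad}

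Let $G$ satisfy \eqref{F}, and call $e$ \emph{weak} if $\theta_e>\pi/3$. There are no weak edges on $\mathbb Z^2$. The boundary walk of a bounded face has at most two weak steps. So the duals of the weak edges split into paths and cycles, called \emph{ladders}. A ladder \emph{traverses} bounded faces with two weak steps, and it can end only in the outer face or in a bounded face with one weak step. The weak edges it crosses are its \emph{rungs}. Its \emph{weight} $g$ is the sum of $\theta_e^*$ over the rungs.

In a face traversed between rungs $e$ and $e'$, the other edges form two walks of total angle at most $\pi-\theta_e-\theta_{e'}=\theta_e^*+\theta_{e'}^*$. Concatenating these walks gives two \emph{rails}, through the left and the right endpoints of the rungs respectively. The rails contain no weak edge and have total angle at most $2g$. Since $\tan\theta\le2\theta$ on $[0,\pi/3]$, their total resistance is at most $4g$. By \eqref{bern},
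\begin{equation}\label{rails}
\mathbb P[\text{both rails are open}]\ge e^{-4g},\qquad\mathbb P[\text{some rung is open}]\ge1-e^{-g/2}.
\end{equation}
The same holds for any stretch of consecutive rungs.

A ladder is \emph{thin} if $g\le1$ and it has no end in a bounded face. It is then a simple cycle of the dual graph. Removing its rungs splits $G$ into two \emph{sides}, each containing one rail.

\begin{lemma}\label{ladder}
If the edge $xx'$ is not a rung of a thin ladder, then $\mathbb P[x\lr x']\ge p_0:=e^{-11}$.
\end{lemma}

\begin{proof}
For an edge that is not weak, use \eqref{bern}. If the ladder of $xx'$ has weight above $1$, apply \eqref{rails} to a stretch that contains $xx'$ and has weight in $(1,2]$. Otherwise the ladder ends in a bounded face. The rails and the non-weak edges of that face then join $x$ to $x'$, and they are all open with probability at least $e^{-4-2\pi}$.
\end{proof}

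\subsection{Second moment estimate}\label{sub:sec}

\begin{proposition}\label{second}
Let $G$ satisfy \eqref{F}, let $\bar A,\bar B$ be as in Section~\ref{sub:adm}, and put $\bar R=R(\bar A,\bar B)$. For $x\in\bar A$ and $y\in\bar B$, let $E_{xy}$ be an increasing event with $\phi[E_{xy}]\ge\rho$. Then
\[
\phi\Big[\bigcup_{x,y}\big(\{x\lr y\}\cap E_{xy}\big)\Big]\gtrsim\rho^2e^{-\pi\bar R/2}.
\]
\end{proposition}

\begin{proof}
If $\tau(x,y)\ge p_0$ for some $x\in\bar A$ and $y\in\bar B$, the claim follows from FKG. Assume that this is not the case, so that in particular $a$ and $c$ are distinct vertices.

We use the notation of Section~\ref{sec:dca}. Let $i_d\le m<i_b$ be the indices of $d$ and $b$. Add a constant to $\psi$ so that $\psi(b)+\psi(d)=0$. We have $\psi\le\psi(b)$ on $\bar A$ and $\psi\ge\psi(d)$ on $\bar B$, so Lemma~\ref{pot}(iii) gives $\psi(b)\ge-\pi\bar R/2$. The angles $\varphi_i=\arctan z_i$ are nondecreasing, and
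\[
\varphi_m<0<\varphi_{m+1},\qquad\varphi_{i_b}=\varphi_{i_d}+\frac\pi2\ \ge\ \beta:=\frac\pi4e^{-\pi\bar R/2}.
\]

\emph{Step 1: choice of boundary points.} Let $\mathcal I_A$ be the family of intervals $I=[\varphi_k,\varphi_{k+1}]\cap[0,\beta]$ of positive length. They cover $[0,\beta]$, and each has $m\le k<i_b$. We assign to $I$ a pair of indices $P_I=\{i,j\}$ and a point $x_I\in\{v_i,v_j\}\cap\bar A$ such that
\begin{equation}\label{pair}
I\subset[\varphi_i,\varphi_j],\qquad\varphi_j-\varphi_i\le\pi/2,\qquad\tau_{ij}\ge p_0 .
\end{equation}

If $\tau_{k,k+1}\ge p_0$, take $\{k,k+1\}$. Otherwise $k>m$, and $v_kv_{k+1}$ is a rung of a thin ladder by Lemma~\ref{ladder}. The outer walk crosses this ladder at exactly one other step $v_lv_{l+1}$. Then $v_k,v_{l+1}$ lie on one rail and $v_l,v_{k+1}$ lie on the other. By \eqref{rails}, both $\tau_{k,l+1}$ and $\tau_{l,k+1}$ are at least $p_0$.
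\begin{itemize}
\item If $l>k$, take $\{k,l+1\}$. Both angles lie in $(0,\pi/2)$.
\item If $l<k$, take $\{l,k+1\}$. Our assumption gives $v_l\notin\bar B$, so both angles lie in $[\varphi_{i_d},\varphi_{i_b}]$.
\end{itemize}

Exchanging $(a,b)$ with $(c,d)$ and $\psi$ with $-\psi$ replaces $z_i$ by $-1/z_i$, which shifts $\varphi_i$ by $\pi/2$ modulo $\pi$. In the same way we therefore obtain a family $\mathcal I_B$ covering $[\frac\pi2,\frac\pi2+\beta]$, with points $x_I\in\bar B$ and pairs satisfying \eqref{pair} modulo $\pi$.

\emph{Step 2: choice of weights.} For $I,I'\in\mathcal I_A\cup\mathcal I_B$, put
\[
M_{II'}=\sum_{i\in P_I}\sum_{j\in P_{I'}}|\sin(\varphi_i-\varphi_j)|\,\tau_{ij}.
\]
We have $|\sin(\varphi_i-\varphi_j)|=\cos\varphi_i\cos\varphi_j\,|z_i-z_j|$. By Proposition~\ref{master}, the quadratic form of $M$ is at most the square of a linear form. Hence it is not positive definite on any two-dimensional subspace.

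By \eqref{pair}, a unit vector with argument $\zeta\in I$ is a combination of the unit vectors with arguments $\varphi_i$, $i\in P_I$, with coefficients in $[-1,1]$. So $|\sin(\zeta-\zeta')|$ is at most the sum of the four factors $|\sin(\varphi_i-\varphi_j)|$ in $M_{II'}$, for all $\zeta\in I$ and $\zeta'\in I'$. By FKG and \eqref{pair}, it follows that
\begin{equation}\label{M}
p_0^2\,|\sin(\zeta-\zeta')|\,\tau(x_I,x_{I'})\ \le\ M_{II'}\ \le\ 4p_0^{-2}\,\tau(x_I,x_{I'}).
\end{equation}
In particular, all entries of $M$ are positive.

We now rescale $M$ as in \cite{Sin}. The function $\frac12\mu^TM\mu-\beta^{-1}\sum_I|I|\log\mu_I$ attains its minimum on the open positive orthant. At a minimizer, $\lambda=M\mu$ satisfies
\[
\mu_I\lambda_I=|I|/\beta,\qquad\text{so that}\quad\mu^TM\mu=2 .
\]
By the property above, $M$ is negative semidefinite on $\{u:\lambda\cdot u=0\}$. Equivalently,
\[
u^TMu\le\tfrac12(\lambda\cdot u)^2\qquad\text{for all }u.
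\]
Taking $u=\mathbf 1_I/\lambda_I+\mathbf 1_{I'}/\lambda_{I'}$, where $\mathbf 1_I$ is a coordinate vector, gives $M_{II'}\le\lambda_I\lambda_{I'}$. Next, let $\mu_A,\mu_B$ be the restrictions of $\mu$ to the two families. The vector $u=\mu_A-\mu_B$ has $\lambda\cdot u=0$, so $4\mu_A^TM\mu_B=\mu^TM\mu-u^TMu\ge2$.

\emph{Step 3: the two moments.} Let
\[
\mathbf N=\sum_{I\in\mathcal I_A}\sum_{K\in\mathcal I_B}\mu_I\mu_K\mathbf 1_{\{x_I\lr x_K\}}.
\]
By \eqref{M}, $\phi[\mathbf N]\ge p_0^2/8$. Also by \eqref{M},
\[
\tau(x_I,x_{I'})\lesssim\frac{\lambda_I\lambda_{I'}}{|\sin(\zeta-\zeta')|}\qquad(\zeta\in I,\ \zeta'\in I').
\]
As $\beta\le\pi/4$, the denominator is comparable to $|\zeta-\zeta'|$ when $I,I'$ belong to the same family, and to $1$ otherwise.

Let $I,I'\in\mathcal I_A$ and $K,K'\in\mathcal I_B$. For any $\zeta_1,\dots,\zeta_4$ in $I,I',K,K'$ respectively, Lemma~\ref{four} gives
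\[
\phi[x_I\lr x_{I'}\lr x_K\lr x_{K'}]\lesssim\frac{\lambda_I\lambda_{I'}\lambda_K\lambda_{K'}}{|\zeta_1-\zeta_2|^{1/2}|\zeta_3-\zeta_4|^{1/2}}.
\]
Average this over the $\zeta$'s, and use \eqref{disj} and $\mu_I\lambda_I=|I|/\beta$. We obtain
\[
\phi[\mathbf N^2]-\phi[\mathbf N]^2\lesssim\Big(\frac1{\beta^2}\int_0^\beta\!\!\int_0^\beta\frac{d\zeta\,d\zeta'}{|\zeta-\zeta'|^{1/2}}\Big)^2=\frac{64}{9\beta}.
\]
Finally, define $\mathbf N'$ by multiplying each term of $\mathbf N$ by the indicator of $E_{x_Ix_K}$. Then $\mathbf N'\le\mathbf N$, and $\phi[\mathbf N']\ge\rho\,\phi[\mathbf N]$ by FKG. Hence
\[
\phi[\mathbf N'>0]\ge\rho^2\phi[\mathbf N]^2/\phi[\mathbf N^2]\gtrsim\rho^2\beta .\qedhere
\]
\end{proof}

\subsection{Proof of the two bounds}\label{sub:end}

\begin{proposition}\label{free}
Every admissible triple satisfies $\phi_G[A\lr B]\gtrsim e^{-\pi R(A,B)/2}$.
\end{proposition}

\begin{proof}
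In this proof, ladders are those of $\widehat G$, and gaps are viewed as faces of $\widehat G$. The graphs $G$ and $\widehat G$ have the same edges, and the event $A\lr B$ is the same in both. Call a thin ladder \emph{separating} if it traverses a gap and has $A$ and $B$ on different sides. Let $g$ be the least weight of a separating ladder, with $g=1$ if there is none. We claim that
\begin{equation}\label{gain}
\bar R\le R(A,B)+4-\frac1{2g}.
\end{equation}

If there is no separating ladder, this follows from $\bar R\le R(A,B)$. Otherwise take one of weight $g$, say traversing a gap of $A$, and let $Q$ be its rail on the side of $B$. The rungs have total conductance at most $2g$. Shorting the side of $A$, and shorting $Q$, gives $R(A,B)\ge1/(2g)+R(Q,B)$. The rail $Q$ meets $\bar A$ and has resistance at most $4$. The unit current from $Q$ to $B$ does not use its edges, so Thomson's principle gives $\bar R\le4+R(Q,B)$. This proves \eqref{gain}.

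For $x\in\bar A$ we now construct an increasing event $E_x$ with $\phi[E_x]\gtrsim g$ and with the following property: for every $y\in\bar B$, on $E_x\cap\{x\lr y\}$ the vertex $A$ is connected in $\widehat G$ to $x$ or to $B$. This is trivial for $x\in A$. Otherwise $x$ lies on a gap $f$ of $A$, and there are three cases.

\emph{No thin ladder traverses $f$.} Let $E_x$ be the event that $x\lr A$ in $\widehat G$. Going along the boundary of $f$, we get $\mathbb P[E_x]\ge e^{-2\pi}p_0^2$ from \eqref{bern}, Lemma~\ref{ladder} and FKG.

\emph{A separating ladder traverses $f$.} Let $E_x$ be the event that both rails and some rung are open. By \eqref{rails}, $\mathbb P[E_x]\gtrsim g$. Both $x$ and $A$ lie on the rails, so $E_x$ connects them.

\emph{A thin ladder that is not separating traverses $f$.} Let $E_x$ be the event that both rails are open. Let $H$ be the side containing neither $A$ nor $B$. If $x\notin H$, then $x$ lies on the rail of $A$. If $x\in H$ and $y\notin H$, an open path from $x$ to $y$ meets that rail. If $y\in H$, then $y$ lies on a gap of $B$ with vertices on both sides. The ladder traverses this gap, so $B$ lies on the rail of $A$.

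Define $E'_y$ symmetrically for $y\in\bar B$, and put $E_{xy}=E_x\cap E'_y$. Then $\phi[E_{xy}]\gtrsim g^2$, and $\{x\lr y\}\cap E_{xy}$ implies $A\lr B$. By Proposition~\ref{second} and \eqref{gain},
\[
\phi[A\lr B]\gtrsim g^4e^{\pi/(4g)}e^{-\pi R(A,B)/2}\gtrsim e^{-\pi R(A,B)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
If $\ell=0$, the arcs share a vertex and there is nothing to prove. By monotonicity, it suffices to consider free boundary conditions in (i) and wired boundary conditions in (ii). Apply Proposition~\ref{free} to the two admissible triples of Lemma~\ref{dual}. Their resistances are $\ell$ and $1/\ell$.
\end{proof}

\section{Optimality and applications}

\subsection{Optimality in Theorem~\ref{main}}

The rectangle $\{0,\dots,k\}\times\{1,\dots,n\}\subset\mathbb Z^2$ has extremal length $k/n$ between its vertical sides. Let $\Phi$ be its crossing probability when these sides are wired separately. Let $n\to\infty$ with $k/n\to\ell_0\in(0,\infty)$.

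Chelkak and Smirnov \cite[Theorem~6.1]{CS} work with the loop-symmetric measure, in which crossing configurations receive an extra factor $\sqrt2$. Their theorem states that
\[
\frac{\sqrt2\,\Phi}{\sqrt2\,\Phi+1-\Phi}\ \longrightarrow\ \frac{\sqrt{1-\sqrt{1-u}}}{\sqrt{1-\sqrt u}+\sqrt{1-\sqrt{1-u}}}.
\]
Here $u\in(0,1)$ is such that $(-\infty,0]$ and $[1-u,1]$ are at extremal distance $\ell_0$ in the upper half-plane. Equivalently, $\Phi$ tends to $\sqrt u/(1+\sqrt{1-u})$. This limit lies between $1-2\sqrt{1-u}$ and $\sqrt u$.

The numbers $u$ and $1-u$ are the values of the modular lambda function at $i\ell_0$ and $i/\ell_0$. Its product formula gives $u\le16e^{-\pi\ell_0}$ and $1-u\le16e^{-\pi/\ell_0}$. Taking $k=\lfloor Ln\rfloor$, we get rectangles with $\ell\le L$ and $\lim\Phi\le4e^{-\pi L/2}$. Taking $k=\lceil n/L\rceil$, we get rectangles with $\ell\ge L^{-1}$ and $\lim\Phi\ge1-8e^{-\pi L/2}$. This proves the last assertion of Theorem~\ref{main}.\qed

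\subsection{The spin-Ising model}

\begin{proof}[Proof of Corollary~\ref{spin}]
In the Edwards--Sokal coupling with free boundary conditions, a crossing cluster receives the spin $+1$ with probability $1/2$. So (i) follows from Theorem~\ref{main}(i). With the two arcs wired separately, the same coupling gives $\Phi=(Z^{++}-Z^{+-})/(Z^{++}+Z^{+-})$. So (ii) follows from Theorem~\ref{alt}.
\end{proof}

\end{document}
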